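\documentclass[a4paper,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cL}{\mathcal{L}^0}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Db}{\overline{D}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\Ht}{\widehat{\mathrm{H}}}
\newcommand{\HH}{\mathrm{HH}_0}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\C}{C}
\DeclareMathOperator{\Z}{Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Irr}{Irr}
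\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}

\title{On $2$-blocks with minimal nonabelian defect groups, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
We prove the theorem of Eaton, K\"ulshammer and Sambale on $2$-blocks with minimal nonabelian defect groups without using the classification of finite simple groups.
\end{abstract}

In \cite{Sambale}, Sambale studied the $2$-blocks with minimal nonabelian defect groups, and one family remained open. Eaton, K\"ulshammer and Sambale \cite{EKS} settled it by reducing to quasisimple groups and then examining the alternating groups, the sporadic groups and the groups of Lie type. Gautam's recent extension \cite{Gautam} takes the same route. The related theorem on homocyclic defect groups \cite{EKKS} also depends on the classification of finite simple groups.

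Here we give a proof which applies to all finite groups at once. It takes more lines than the case analysis in \cite{EKS}, but it replaces the classification, the block theory of groups of Lie type, the tables and the computer calculations by general module theory. The result is the following.

\begin{Theorem}\label{main}
Let $r\ge2$, and let $B$ be a nonnilpotent $2$-block of a finite group $G$ with defect group
\[D=\langle x,y: x^{2^r}=y^{2^r}=[x,y]^2=[x,x,y]=[y,x,y]=1\rangle.\]
Then $B$ is Morita equivalent to $\cO[D\rtimes E]$, where $E\le\Aut(D)$ has order $3$. Moreover,
\begin{align*}
l(B)&=3,&k(B)&=\frac{5\cdot 2^{2r-2}+16}{3},&k_0(B)&=\frac{2^{2r}+8}{3},&k_1(B)&=\frac{2^{2r-2}+8}{3}.
\end{align*}
\end{Theorem}

As usual, $(\KK,\cO,\FF)$ is a $2$-modular system with $\KK$ large enough and $\FF$ algebraically closed. Puig's theorem on nilpotent blocks \cite{Puig88} then gives the next statement, again without the classification.

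\begin{Corollary}
The blocks with defect group $D$ form exactly two Morita equivalence classes.
\end{Corollary}

The proof has three parts. Local blocks give a stable equivalence between $B$ and $\cO[D\rtimes E]$. A count of pairs of involutions shows that the two algebras have the same decomposition matrix. A Koszul complex then turns a stable equivalence with this property into a Morita equivalence. When $[x,y]$ is not central in $G$, we first correct the stable equivalence by a tilting complex.

Put $q=2^r$, $z=[x,y]$, $Z=\langle z\rangle$, $W=\langle x^{q/2},y^{q/2},z\rangle$, $E=\langle e\rangle$ and $L=D\rtimes E$. Let $\Db=D/Z\cong C_q\times C_q$ and $\Lb=L/Z$. Throughout, $(P,H)$ is one of the pairs $(D,L)$ and $(\Db,\Lb)$. We begin with some elementary facts; for (ii), see also \cite{Sambale}.

\begin{Lemma}\label{facts}\leavevmode
\begin{enumerate}[(i)]
\item $W$ is elementary abelian of order $8$ and central in $D$, and $W/Z=\Omega_1(\Db)$. The group $E$ acts fixed-point-freely on $\Db$.
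\item The fusion system of $B$ is that of $L$.
\item $\Irr(\Lb)$ consists of linear characters $\lambda_1,\lambda_2,\lambda_3$ and $m=(q^2-1)/3\ge5$ characters $\mu$ of degree $3$. The other irreducible characters of $L$ vanish on $D\setminus\Z(D)$. They are $\psi_1,\psi_2,\psi_3$ of degree $2$, and $(q^2/4-1)/3$ characters $\theta$ of degree $6$. The $\lambda_i$ give the irreducible Brauer characters, and
\[\alpha_\mu=\mu-\lambda_1-\lambda_2-\lambda_3,\qquad\beta_i=\psi_i-\lambda_j-\lambda_k,\qquad\gamma_\theta=\theta-\psi_1-\psi_2-\psi_3\]
vanish on $2$-regular elements, where $\{i,j,k\}=\{1,2,3\}$. The Cartan numbers of $L$ are $2(m+\delta_{ij})$.
\item All three linear characters of $E$ occur in $\Ho^{2s}(P,\FF)$, for every $s\ge1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from the presentation, since $E$ acts faithfully on $D/\Phi(D)$.

A proper self-centralizing subgroup $Q$ of $D$ is abelian, with $\Omega_1(Q)=W$. The automorphisms of $Q$ centralizing $W$ form a normal $2$-subgroup of $\Aut(Q)$ which contains $\Aut_D(Q)\ne1$. So $Q$ is not essential. The inertial quotient embeds in $\mathrm{GL}_2(2)$, and Alperin's fusion theorem gives (ii).

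Part (iii) is Clifford theory: $\Lb$ is a Frobenius group, the nonlinear characters of $D$ are fully ramified over $\Z(D)=Z\times[\Z(D),E]$, and $L/[\Z(D),E]\cong\mathrm{SL}_2(3)$.

The two polynomial generators of $\Ho^*(\Db,\FF)$ have degree $2$ and afford the nontrivial characters of $E$. Their inflations to $D$ remain algebraically independent, even on $W$. For (iv) it remains to find the trivial character in degree $2$. For $\Db$, the class of the extension $D$ affords it. Since $q\ge4$, the operation $\mathrm{Sq}^1$ vanishes on $\Ho^*(\Db,\FF_2)$. By the transgression theorem, $\Ho^2(D,\FF)\to\Ho^2(Z,\FF)$ is therefore onto, and this settles the case $P=D$.
\end{proof}

All $\cO$-algebras below are free of finite rank and become split semisimple over $\KK$. We write $\FF X$ for $\FF\otimes_\cO X$, and $\cL(\Gamma)$ for the kernel of the decomposition map of an algebra $\Gamma$. ``Stable equivalence'' means stable equivalence of Morita type. We use basic properties of source algebras and endopermutation modules \cite{LinBook,Thevenaz}, together with the following results.

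\begin{enumerate}[(a)]
\item A stable equivalence $M$ between symmetric algebras $\Gamma$ and $\Gamma'$ induces an isometry of $\cL(\Gamma')$ onto $\cL(\Gamma)$. The centers of both algebras map onto the stable endomorphism ring of $M$ \cite{Broue,KL}.
\item Suppose that these algebras are indecomposable and not separable, and that $M$ has no projective summand. If $M$ sends simple modules to simple modules in the stable category, then it is a Morita equivalence \cite{Lin96}.
\item A tilting complex over $\FF\Gamma$ lifts to one over $\Gamma$. The endomorphism ring of the lift is an $\cO$-free lift of the original one \cite{RickardLift}, and it is symmetric if $\Gamma$ is \cite{Zimmermann}.
\item Let two algebras be free over a commutative ring $R$ and derived equivalent over $R$. Then there is a two-sided tilting complex over $R$, and it remains one after base change. Its high syzygies are projective on both sides. For symmetric $\cO$-algebras they induce stable equivalences \cite{Rickard}.
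\item A block is \emph{inertial} if it is Morita equivalent to its Brauer correspondent via a bimodule with endopermutation source. Nilpotent blocks are inertial. An inertial block with defect group $D$ and inertial quotient $E_0\le E$ has source algebra $\Sigma\otimes\cO[D\rtimes E_0]$, where $\Sigma$ is the endomorphism algebra of an indecomposable endopermutation module with vertex $D$ \cite{Puig88,Puig11}.
\end{enumerate}

Let $M$ be a $\Gamma$-$\cO H$-bimodule inducing a stable equivalence, with $\Gamma$ symmetric. We call $M$ \emph{positive} if there is a bijection $\eta\mapsto\hat\eta$ from $\Irr(H)$ onto $\Irr(\Gamma)$ or onto $-\Irr(\Gamma)$ which extends the isometry in (a) and preserves decomposition numbers up to this common sign. By adjunction, $M^*\otimes_\Gamma\hat\eta-\eta$ is then orthogonal to $\cL(\cO H)$, so it is a virtual projective character.

The first two lemmas show how to pass from a positive stable equivalence to a Morita equivalence.

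\begin{Lemma}\label{koszul}
Let $X$ be an $\cO\Lb$-lattice whose character $\nu$ vanishes on $\Db\setminus\{1\}$. If $\Ht^n(\Lb,\FF X)=0$ for $-2\le n\le1$, then $X$ is projective.
\end{Lemma}

\begin{proof}
Write $\FF\Db=\FF[a,b]/(a^q,b^q)$, where $a$ and $b$ are eigenvectors of $e$ with eigenvalues $\omega$ and $\omega^2$. For an $\FF\Lb$-module $U$, let $U_j$ be the $\omega^j$-eigenspace of $e$. Let $h^0(U)$, $h^1(U)$, $h^2(U)$ be the cohomology groups of
\[U_0\xrightarrow{(a,b)}U_1\oplus U_2\xrightarrow{(b,a)}U_0.\]
This is the $E$-fixed part of the Koszul complex, and it is exact as a functor of $U$. The groups $h^0(U)$ and $h^2(U)$ are the invariants and coinvariants of $\Lb$. Since $a$ and $b$ annihilate Koszul cohomology, a radical map between projective modules induces zero on $h^1$.

We may assume that $X$ has no projective summand. Then neither has $U=\FF X$. Let $I_1\to I_0\to I_{-1}\to I_{-2}$ be the part of its minimal complete resolution in which $U$ is the image of the middle map. By hypothesis, the projective cover of $\FF$ is a summand of none of these four terms. Hence
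\[h^0(U)=h^2(U)=h^2(\Omega U)=h^0(\Omega^{-1}U)=0.\]
The zero map $h^1(I_0)\to h^1(I_{-1})$ is thus a surjection onto $h^1(U)$ followed by an injection. So $h^1(U)=0$ as well, and $2\dim U_0=\dim U_1+\dim U_2$. This says that $\nu(e)+\nu(e^{-1})=0$. As $X$ has no nonzero fixed point,
\[0=|\Lb|\langle\nu,1\rangle=\nu(1)+q^2\bigl(\nu(e)+\nu(e^{-1})\bigr)=\nu(1).\qedhere\]
\end{proof}

\begin{Lemma}\label{morita}
Let $M$ be a positive stable equivalence between $\Gamma$ and $\cO H$. If $H=L$, suppose also that $\Ext^1_{\FF\Gamma}(S,S)=0$ and $\dim\Ht^0(Z,M^*\otimes_\Gamma S)=1$ for every simple $\Gamma$-module $S$. Then the projective-free part of $\Omega^n(M)$ is a Morita equivalence for some $n\in\mathbb{Z}$.
\end{Lemma}

\begin{proof}
We may assume that $\Gamma$ is basic. Replacing $M$ by $\Omega(M)$ if necessary, we may assume that the $\hat\eta$ are characters. Let $X_i$ be a lattice affording $\hat\lambda_i$. The $S_i=\FF X_i$ are the simple modules. The character of $Y_i=M^*\otimes_\Gamma X_i$ is $\lambda_i$ plus a virtual projective character.

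We first show that $\Ext^1_{\FF\Gamma}(S_i,S_i)=0$ also when $H=\Lb$. Consider $\HH(\Gamma)=\Gamma/[\Gamma,\Gamma]$. The transfer by $M^*$ followed by the transfer by $M$ is the identity plus the transfer by a projective bimodule. The latter factors through a free $\cO$-module, and $\HH(\cO H)$ is torsion-free. So $\HH(\Gamma)$ is torsion-free, and we identify it with the lattice of vectors $(\hat\eta(a))_\eta$, $a\in\Gamma$. By symmetry of $\Gamma$, its center is the ring of pointwise multipliers of this lattice.

The character of $M$ differs from that of the isometry $\eta\mapsto\hat\eta$ by a virtual character orthogonal to $\cL$ on both sides, that is, by the character of a virtual projective bimodule. Hence the isometry identifies $\HH(\Gamma)$ with $\HH(\cO H)$, and $\Z(\Gamma)$ with $\Z(\cO H)$. The classes of the primitive idempotents $e_1,e_2,e_3$ correspond, since the decomposition matrices agree. Now
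\[\HH(\cO\Lb)=\Z(\cO\Lb)e_2+\cO e_1+\cO e_3,\]
because the class sum of $1\ne u\in\Db$, multiplied by $e_2$, is congruent to $u$ modulo commutators and $\cO E$. So the same equation holds for $\Gamma$. A self-extension of $S_1$ is given by an algebra homomorphism $\Gamma\to\FF[t]/(t^2)$. Its coefficient of $t$ vanishes on commutators, on $\Gamma e_2$ and on the $e_i$, hence everywhere. The same applies to $S_2$ and $S_3$.

Now let $H$ be either group. Since $Y_i$ has odd rank, $\End_\cO(Y_i)=\cO\oplus X$, and the character of $X$ vanishes on $P\setminus\{1\}$. The space
\[\Ht^n(H,\End(\FF Y_i))\cong\widehat{\Ext}{}^n_{\FF\Gamma}(S_i,S_i)\]
has dimension $1$ for $n=0$ and dimension $0$ for $n=1$. By Tate duality, the dimensions for $n=-1$ and $n=-2$ are $1$ and $0$. So $\Ht^n(H,\FF X)=0$ for $-2\le n\le1$. If $H=\Lb$, then $X$ is projective by Lemma~\ref{koszul}. If $H=L$, then $X$ is free over $Z$ by hypothesis. Lemma~\ref{koszul} then applies to the fixed points $X^Z$, and again $X$ is projective. Thus $\FF Y_i$ is endotrivial.

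We claim that $\FF Y_i$ is stably isomorphic to a syzygy $\Omega^{n_i}$ of a one-dimensional module. For $H=\Lb$ this is Dade's theorem that the indecomposable endotrivial modules of an abelian $p$-group are the syzygies of the trivial module \cite{Dade}. For $H=L$, that theorem gives a projective-free syzygy $U$ of $\FF Y_i$ whose restriction to $W$ is $\FF$ plus a free module. Then $(z-1)U$ is free over $W/Z=\Omega_1(\Db)$, hence over $\Db$ by Chouinard's theorem. Since $U$ has no projective summand, $(z-1)U=0$. So $\dim U=1$, as claimed.

The rank of $Y_i$ is $1$ modulo $|P|$, so $n_i$ is even. If $n_i>n_j$, then Lemma~\ref{facts}(iv) gives a nonzero stable homomorphism $\FF Y_i\to\FF Y_j$. There is none from $S_i$ to $S_j$. Hence $n_1=n_2=n_3$, and (b) applies to a syzygy of $M$.
\end{proof}

\begin{Corollary}\label{lift}
Let $\Gamma$ be a symmetric $\cO$-algebra which is also an algebra over $\cO Z$, free as a module. Let $M$ be a module over $\Gamma\otimes_{\cO Z}(\cO L)^{\op}$ which is projective on both sides. Suppose that $M/(z-1)M$ is a positive stable equivalence between $\Gamma/(z-1)\Gamma$ and $\cO\Lb$. Then the projective-free part of some $\Omega^n(M)$ is a Morita equivalence between $\Gamma$ and $\cO L$.
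\end{Corollary}

\begin{proof}
The algebra $\Gamma\otimes_{\cO Z}(\cO L)^{\op}$ is symmetric. For its $\cO Z$-free modules, syzygies commute with reduction modulo $z-1$. A projective summand of the reduction lifts to a pure projective submodule, which splits off. By Lemma~\ref{morita}, we may therefore assume that $M/(z-1)M$ is a Morita equivalence. Then $M$ is a progenerator for $\Gamma$, and $\cO L\to\End_\Gamma(M)^{\op}$ is an isomorphism by Nakayama's lemma.
\end{proof}

We turn to the block $B$. Fix a maximal subpair $(D,b_D)$, and let $(Q,b_Q)$ denote the subpairs it contains. For $Q\le W$, the block $b_Q$ has defect group $D$ and the fusion system of $\C_L(Q)$. So it is nilpotent unless $Q\le Z$.

In Lemmas~\ref{glue} and~\ref{degrees}, either $N=1$ or $N=Z\le\Z(G)$. We put $P=D/N$ and $H=L/N$, and a tilde denotes the quotient by $N$ of a group or algebra. The next lemma adapts Puig's construction for abelian defect groups \cite{Puig91}; see also \cite[Theorem~10.5.1]{LinBook} and \cite{HZZ}.

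\begin{Lemma}\label{glue}
Suppose that $b_Q$ is inertial whenever $N<Q\le W$. Then there are an endopermutation $\cO P$-module $V$ with a summand of vertex $P$, and a $D$-fixed idempotent $f$, such that $A=f(\End_\cO(V)\otimes B)f$ has the following properties.
\begin{enumerate}[(i)]
\item $A$ is Morita equivalent to $B$, and the map $D\to A^\times$ extends to $L$.
\item $A=\cO L\oplus U$ as a bimodule, where $U$ is projective over $(L\times L)/\Delta N$.
\item The $\tilde A$-$\cO H$-bimodule $\tilde A$ is a stable equivalence.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $A_0$ be a source algebra of $B$ belonging to $(D,b_D)$. For $N<Q\le W$, the Brauer quotient $A_0(Q)$ is a source algebra of $\FF b_Q$. By (e), it has the form $\FF\Sigma_Q\otimes\FF\C_L(Q)$. Its simple quotients are all isomorphic to $\FF\Sigma_Q$ as $D$-algebras. Therefore $E$ permutes the $\Sigma_Q$, and $\Sigma_Q(R)\cong\FF\Sigma_{QR}$ for $R\le W$. Put
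\[\Sigma=\bigotimes_{N<Q\le W}\Sigma_Q^{\otimes\nu(Q)},\qquad\nu(Q)=-1,\,2,\,-8\quad\text{for}\quad|Q:N|=2,\,4,\,8,\]
where negative exponents refer to opposite algebras. Then $\Sigma=\End_\cO(V)$ for a unique module $V$ of determinant $1$. This module is $E$-stable, and $N$ acts trivially on it. Since $(\Sigma\otimes A_0)(D)\cong\FF\Z(D)$ is local, $D$ has a unique local point on $\Sigma\otimes A_0$. Choose $f$ in it.

The algebra $\Sigma^{\op}\otimes\Sigma$ is the endomorphism algebra of a permutation module with a trivial summand. By uniqueness of the local point, $A_0$ is in turn a corner of $\Sigma^{\op}\otimes A$. So $A$ and $A_0$ have the same number of simple modules and are Morita equivalent. It also follows that a bimodule lattice for $\tilde A$ is projective if it is projective over $P\times P$, since $\tilde A_0$ has this property.

Both $\Sigma$ and $A_0$ contain units which induce $e$ on $D$. Their tensor product preserves the local point, so $A$ contains such a unit $w$. Now $w^3$ lies in the local ring $A^D$, so it has a cube root in $\cO[w^3]$. Dividing $w$ by this root proves (i).

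Since $V$ is $E$-stable, $A$ is a permutation module for $D\times D$. Its point stabilizers are conjugate under $L\times L$ to subgroups of $\Delta D$. As for source algebras, $A(D)\ne0$ implies that $\cO D\to A$ is a split injection of bimodules. The three bimodules $\cO De^j$ are pairwise nonisomorphic. So $\cO L\to A$ is split injective over $D\times D$, hence over $L\times L$. Let $U$ be a complement.

Let $N<R\le W$ with $|R:N|=2$. For $R\le R'\le W$, the sum of the $\nu(Q)$ with $QR=R'$ is $-1$ if $R'=R$, and $0$ otherwise. So $\Sigma(R)\otimes\FF\Sigma_R$ is the endomorphism algebra of a permutation module with a trivial summand. Uniqueness of the local point now gives $A(R)\cong\FF\C_L(R)$. Hence $U(\Delta R)=0$ for all such $R$, and (ii) follows from Lemma~\ref{facts}(i).

The multiplication map $\tilde A\otimes_{\cO H}\tilde A\to\tilde A$ splits over $H\times H$. By (ii), both sides are $\cO H$ plus a projective module. So the kernel is projective over $H\times H$, and hence as an $\tilde A$-bimodule. It therefore splits off, which proves (iii).
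\end{proof}

Brauer \cite{Brauer} counted pairs of involutions in order to study principal blocks with homocyclic defect groups. We need the following form of the count, which is valid for any $2$-block of any finite group $G$.

\begin{Lemma}\label{count}
Let $K$ be the sum of the involutions of $G$, and let $u\in G$ be a $2$-element. Let $b$ be a block of $\C_G(u)$ which is not fixed by any element inverting $u$. Then, for $\varphi\in\IBr(b)$,
\[\sum_{\chi\in\Irr(G)}\frac{\chi(K)^2}{\chi(1)}\,d^u_{\chi\varphi}=0.\]
\end{Lemma}

\begin{proof}
Let $K_0$ be the sum of the involutions inverting $u$. For $v\in\C_G(u)$ of odd order, two involutions with product $uv$ both invert $u$. So $uv$ has the same coefficient in $K_0^2$ as in $K^2$, namely $|G|^{-1}\sum_\chi\chi(K)^2\chi(uv)/\chi(1)$.

The element $K_0$ commutes with $\C_G(u)$, hence with the idempotent $1_b$. But also $K_01_b=1_{b'}K_0$ for a block $b'\ne b$. Thus $K_01_b=0$. The coefficient function of $K_0^2$ on $\C_G(u)$ is invariant under inversion, so it involves no character of $b$. In particular, its expansion on the elements $uv$ does not involve $\varphi$.
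\end{proof}

\begin{Lemma}\label{degrees}
Keep the hypotheses of Lemma~\ref{glue}. If $N=1$, suppose also that the three irreducible Brauer characters of $b_Z$ have equal degree. Then the stable equivalence $\tilde A$ is positive. The signed character $\chi_\eta$ of $\tilde B$ corresponding to $\hat\eta$ has degree $n\eta(1)$, where $n$ does not depend on $\eta$.
\end{Lemma}

\begin{proof}
We first extend the isometry $\iota:\cL(\cO H)\to\cL(\tilde A)$. Each hatted symbol below is an irreducible character up to sign. Since $m\ge5$, the usual argument for exceptional characters gives orthonormal $\hat\mu$ with $\iota(\mu-\mu')=\hat\mu-\hat\mu'$. Then
\[\iota(\alpha_\mu)=\hat\mu+c\sum_{\mu'}\hat\mu'+\delta,\]
where $\delta$ is orthogonal to all $\hat\mu'$, and $c$ and $\delta$ do not depend on $\mu$. The norm is $4$, so either $c=0$, or $c=-1$, $m=5$ and $\delta=0$. In the second case a multiple of $\hat\mu$ would lie in $\cL(\tilde A)$, which is absurd. So $\iota(\alpha_\mu)=\hat\mu-\hat\lambda_1-\hat\lambda_2-\hat\lambda_3$.

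Suppose that $H=L$. The images of $\beta_i$ and $\gamma_\theta$ have norm at most $4$ and are orthogonal to all $\hat\mu-\hat\mu'$. So they involve no $\hat\mu$. Since $\langle\beta_i,\alpha_\mu\rangle=2$, the image of $\beta_i$ is a new character $\hat\psi_i$ minus two of the $\hat\lambda_j$. If the same two occurred for $\beta_i$ and $\beta_j$, then $\langle\beta_i,\beta_j\rangle=1$ would force $\hat\psi_i=-\hat\psi_j$. Then $\beta_i+\beta_j$ would be divisible by $2$, which it is not. After renumbering, $\iota(\beta_i)=\hat\psi_i-\hat\lambda_j-\hat\lambda_k$, and the $\hat\psi_i$ are orthogonal.

Let $a_i$ and $b_i$ be the coefficients of $\hat\lambda_i$ and $\hat\psi_i$ in $\iota(\gamma_\theta)$. Inner products with $\alpha_\mu$ and $\beta_i$ give $\sum a_i=0$ and $a_i+b_i=-1$. As the norm is $4$, this forces $a_i=0$ and $b_i=-1$. So $\iota(\gamma_\theta)=\hat\theta-\hat\psi_1-\hat\psi_2-\hat\psi_3$, and the $\hat\theta$ are orthogonal.

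For either $H$, every irreducible character of $\tilde B$ has now occurred, since one orthogonal to $\cL$ would have defect zero. Hence $k(\tilde B)=k(H)$ and $l(\tilde B)=3$. By adjunction, $\hat\eta$ and $\eta$ agree on the $2$-singular elements of $H$.

Next we relate $\eta(u)$, for $1\ne u\in P$, to the generalized decomposition numbers of $\tilde G$. We use Puig's description of these numbers \cite[\S43]{Thevenaz}. Write $\tilde f$ as a sum of primitive orthogonal $u$-fixed idempotents. Those which are not local contribute nothing to $\hat\eta(u)$. A local one belongs to some $\varphi\in\IBr(\C_{\tilde G}(u))$ and contributes $\delta_ud^u_{\chi_\eta\varphi}$. Here $\delta_u$ is the trace of $u$ on an indecomposable summand of $V|_{\langle u\rangle}$ with full vertex. The multiplicities are the dimensions of the simple modules of $\tilde A(u)\cong\FF\C_H(u)$, so they are $1$. Thus
\begin{equation}\label{columns}
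\eta(u)=\delta_u\sum_{\varphi\in I_u}d^u_{\chi_\eta\varphi}\qquad(\eta\in\Irr(H)),
\end{equation}
with $\delta_u\ne0$. We have $|I_u|=1$, except that $I_z=\IBr(b_Z)$ when $N=1$.

The columns \eqref{columns} for nonconjugate $u$ are orthogonal. So the $I_u$ account for $k(H)-3=k(\tilde B)-l(\tilde B)$ columns of generalized decomposition numbers, that is, for all columns of nontrivial subsections. Since the members of $I_z$ have equal degree, the values of the $\chi_\eta$ at an involution of $\tilde G$ form a linear combination of the columns $(\eta(t))_\eta$, where $t$ runs through the involutions of $P$. Let $K$ be the sum of the involutions of $\tilde G$. We conclude that
\[\chi_\eta(K)=\eta(\kappa)\quad\text{for some }\kappa\in\Z(\KK H)\text{ supported on }W/N.\]

Put $x_i=\chi_{\lambda_i}(1)$ and $y_0=\lambda_i(\kappa)$; the latter does not depend on $i$. Then $w_i=y_0/x_i$ is the value of a central character of $\tilde B$ at $K$, and it is a rational integer. Modulo $2$, it can be computed in a block of $\C_{\tilde G}(P)$ with central defect group $\Z(P)$. There each involution of $\Z(P)$ contributes $1$, and the other involutions contribute $0$. So $w_i$ is odd, and $y_0\ne0$.

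Choose $u\in P\setminus\Phi(P)$. No $\tilde B$-subsection of order at least $4$ is conjugate to its inverse. For $N=1$ this follows from Lemma~\ref{facts}, and for $N=Z$ it holds because $P$ is abelian. So Lemma~\ref{count} and \eqref{columns} give the first of the equations
\[\sum_\eta\frac{\eta(\kappa)^2\eta(u)}{\chi_\eta(1)}=0,\qquad\sum_\eta\frac{\eta(\kappa)^2\eta(u)}{\eta(1)}=0.\]
The second holds because $\kappa^2$ is supported on $W/N$. Only the $\lambda_i$ and the $\mu$ contribute to these sums. The second equation says that $\sum_\mu\mu(\kappa)^2\mu(u)=-9y_0^2$. Since $\chi_\mu(1)=x_1+x_2+x_3$, the first becomes $\sum1/x_i=9/\sum x_i$. Equivalently, $(\sum w_i)(\sum1/w_i)=9$. This can be written in each of the forms
\begin{gather*}
(w_1+w_2)(w_2+w_3)(w_3+w_1)=8w_1w_2w_3,\\
w_1(w_2-w_3)^2+w_2(w_3-w_1)^2+w_3(w_1-w_2)^2=0.
\end{gather*}
The first form shows that $w_i+w_j\equiv2\pmod4$ for $i\ne j$. Suppose that the $w_i$ are not all equal, and divide the three differences by their greatest common divisor. Exactly two of the quotients are odd. The second form then gives $w_i+w_j\equiv0\pmod 4$ for some $i\ne j$, a contradiction.

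Hence $x_1=x_2=x_3=:n$. It follows that $\chi_\eta(1)=n\eta(1)$, so all signs agree. Every Brauer character of $\tilde B$ has degree divisible by $n$. So the $\chi_{\lambda_i}$ are, up to their common sign, the irreducible Brauer characters. The decomposition matrix is therefore that of $H$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{main}).]
Suppose first that $z\in\Z(G)$. The blocks $b_Q$ with $Z<Q\le W$ are nilpotent, so Lemmas~\ref{glue} and~\ref{degrees} apply with $N=Z$. In particular, the three irreducible Brauer characters of $B$ have equal degree. By Corollary~\ref{lift}, the projective-free part of a syzygy of the $A$-$\cO L$-bimodule $A$ is a Morita equivalence. The $B$-$\cO L$-bimodule corresponding to $A$ is a summand of $\Ind_{\Delta D}^{G\times L}(V^*)$, and the syzygies of $V^*$ over $\Db$ are endopermutation modules. So $B$ is Morita equivalent to $\cO L$ and inertial.

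In general, we apply this to the block $b_Z$ of $\C_G(z)$. Then Lemmas~\ref{glue} and~\ref{degrees} apply to $B$ with $N=1$. The degree formula and Lemma~\ref{facts}(iii) give the stated values of $l(B)$, $k(B)$, $k_0(B)$ and $k_1(B)$.

By Proposition~\ref{tilt} below, we can make $A$ into a free $\cO Z$-algebra which is derived equivalent to $\cO L$ over $\cO Z$. Let $M$ be a high syzygy of a two-sided tilting complex over $\cO Z$, as in (d). Its reduction modulo $z-1$ is a stable equivalence with $\cO\Lb$. This is positive, because the derived equivalence preserves decomposition numbers up to a common sign. By Corollary~\ref{lift}, $A$ is Morita equivalent to $\cO L$, and hence so is $B$.
\end{proof}

\begin{Proposition}\label{tilt}
Let $A$ be as in Lemma~\ref{degrees}, with $N=1$. Then $A$ has a central involution $\zeta$ such that $A$ is free over $\cO\langle\zeta\rangle$. Moreover, there is a tilting complex $\mathcal T$ over $A$ with $\End(\mathcal T)^{\op}\cong\cO L$, on which $\zeta$ acts as $z$. The resulting derived equivalence preserves decomposition numbers up to a common sign.
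\end{Proposition}

\begin{proof}
{\bf Step 1.} \emph{The involution $\zeta$.} Let $\zeta\in\Z(\KK\otimes A)$ act on $\hat\eta$ as $\eta(z)/\eta(1)$. We claim that
\begin{equation}\label{zeta}
\zeta\in A\qquad\text{and}\qquad\zeta-z\in\Tr_1^L(A).
\end{equation}
Since $n|L|/|G|$ is a unit in $\cO$, Lemma~\ref{degrees} shows that $s=|L|^{-1}\sum_\eta\eta(1)\hat\eta$ is a symmetrizing form of $A$. For $a\in A$, the number $|L|s(\zeta a)=\sum_\eta\hat\eta(a)\hat\eta(z)$ is the trace of $v\mapsto avz$ on $A$. It is divisible by $|L|$, because $A$ is a projective right $\cO L$-module. Hence $\zeta\in A$.

Consider the bimodule homomorphism $\pi:A\to\cO L$, $a\mapsto\sum_{g\in L}s(ag^{-1})g$. The map $v\mapsto g^{-1}vz$ has trace zero on the projective summand $U$, so $\pi(\zeta)=z$. The map $\eta\mapsto\hat\eta|_L-\eta$ takes virtual projective values and vanishes on $\cL(\cO L)$. Modulo $\cL(\cO L)$, the regular character is $|D|(\lambda_1+\lambda_2+\lambda_3)$. So $s|_{\cO L}$ is the standard form plus one third of a virtual projective character. This means that $\pi(1)\equiv1$ modulo $\Tr_1^L(\cO L)$. By Lemma~\ref{glue}(ii), $\zeta\in c+\Tr_1^L(A)$ for some $c\in\Z(\cO L)$. Applying $\pi$ gives $z\equiv c$ modulo $\Tr_1^L(\cO L)$, which proves \eqref{zeta}.

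{\bf Step 2.} \emph{Freeness.} Regard $\zeta$ as an element of $\Z(B)$. Let $X$ be a projective indecomposable $B$-module, and let $\Phi$ be the corresponding projective character of $L$. Then $\FF X$ is an indecomposable module for $G\times\langle\zeta\rangle$ which is projective over $G$. Its support variety meets the hypersurface belonging to $G$ only in $0$, so it is a finite union of lines. The projective variety of an indecomposable module is connected \cite{Carlson}, so there is at most one line.

By \eqref{columns}, $\chi_\eta(z)=\sum_tc_t\eta(t)$, where $t$ runs through the involutions of $W$ and $c_z\ne0$. So the trace of $z\zeta$ on $X$ is $\pm\sum_tc_t\Phi(zt)=\pm c_z\Phi(1)\ne0$. Thus $\langle z\zeta\rangle$ does not act freely, and the line belongs to this subgroup. Hence $\langle\zeta\rangle$ acts freely on $X$, and therefore on $A$.

{\bf Step 3.} \emph{Gradings.} Let $M$ be the $A$-$\cO L$-bimodule $A$. Multiplication by $\zeta+z$ is an endomorphism $\partial$ of $\FF M$ with $\partial^2=0$. We claim that $(\FF M,\partial)$ can be graded as a bounded complex of projective left $\FF A$-modules, and also as one of projective right $\FF L$-modules.

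Let $\Gamma$ and $\Gamma'$ be $A$ and $\cO L$, in either order. Let $c'\in\Gamma'$ and $c\in\Gamma$ be their involutions $\zeta$, $z$. Put $\cE=\End_\Gamma(M)$. As a $\Gamma'$-bimodule, $\cE$ is $\Gamma'$ plus a projective bimodule. Since $\Gamma'$ is free over $\cO\langle c'\rangle$, conjugation by $c'$ makes $\cE$ the sum of the trivial module $\Gamma'$ and a free module. Therefore $\Ho^1(\langle c'\rangle,\cE)=0$, and the homology of $[\partial,-]$ on $\FF\cE$ is $\FF\Gamma'$.

By \eqref{zeta}, the endomorphism $c-c'$ of $M$ factors through a projective bimodule. It is thus a relative trace for $\langle c'\rangle$, and we can write $c-c'=ac'+c'a$ with $a\in\cE$. In $\FF\cE$ this says $[a,\partial]=\partial$. For $v\in\Gamma'$, the element $[a,v]$ anticommutes with $c'$, since $[c-c',v]=0$. So it has the form $h-c'hc'$, and it is a boundary in $\FF\cE$. Thus $[a,-]$ is zero on the homology of $[\partial,-]$.

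Both properties persist when the image of $a$ in $\FF\cE$ is raised to a power of $2$. So we may assume that it is semisimple. Let $\cE_0$ and $\cE_1$ be the eigenspaces of $[a,-]$ on $\FF\cE$ for $0$ and $1$. Then $\partial\in\cE_1$, and every element of $\cE_1$ commuting with $\partial$ lies in $[\partial,\cE_0]$. Comparing tangent spaces, we see that the $\cE_0^\times$-orbit of $\partial$ is open in the variety $\{v\in\cE_1:v^2=0\}$. Hence $\partial$ is conjugate to $t\partial$ for almost all $t\in\FF$. Choose $t\neq 0$ of multiplicative order greater than $\dim\FF M$, and let $g\partial g^{-1}=t\partial$. Then $\partial$ maps the generalized $t'$-eigenspace of $g$ to the generalized $tt'$-eigenspace. The eigenvalues fall into finite strings, and this gives the grading.

{\bf Step 4.} \emph{A tilting complex over $\FF A$.} Let $T$ be the resulting complex of left $\FF A$-modules. By Step 3, the graded algebra $\bigoplus_j\Hom(T,T[j])$, formed in the homotopy category, is $(\FF L)^{\op}$. So $\FF L$ acquires a $\mathbb Z$-grading, and $T\simeq T_1\oplus T_2\oplus T_3$ according to primitive idempotents $e_1,e_2,e_3$ of degree $0$.

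By (a), each element of $\Z(\cO L)$ is congruent to an element of $\Z(A)$ modulo $\Tr_1^L(A)$. So $\Z(\FF L)$ lies in degree $0$. We have $(z+1)e_i\FF Le_i\subseteq\Z(\FF L)e_i$ and $(z+1)\FF L\cong\FF\Lb$. Hence $\FF\Lb$ is graded, with each $e_i\FF\Lb e_i$ in degree $0$.

The quiver of $\FF L$ has no loops, and one arrow $i\to j$ for each $i\ne j$. Choose homogeneous representatives of the arrows. Their products along the cycles $i\to j\to i$ and $1\to2\to3\to1$ are nonzero in $\FF\Lb$. Indeed, in the notation of Lemma~\ref{koszul} their leading terms are $ab$ and $a^3$ or $b^3$, and $q\ge4$. So these cycles have degree $0$. After shifting $T_2$ and $T_3$, all arrows have degree $0$, and then $\Hom(T,T[j])=0$ for $j\ne0$.

To see that $T$ generates, let $(X,d)$ be any complex of $\FF A$-modules with $\Hom(T,X[j])=0$ for all $j$. If we forget gradings, this says that $d+\zeta+z$ is exact on $X$. By Step 3, $(\FF M,\partial)$ is also a bounded complex of projective right $\FF L$-modules. So $\partial\otimes1+1\otimes(d+\zeta+z)$ is exact on $\FF A\otimes_{\FF L}X$. The two occurrences of $z$ cancel, leaving $\zeta\otimes1+1\otimes\zeta+1\otimes d$. Since $A$ is a bimodule summand of $A\otimes_{\cO L}A$, this differential module has $(X,d)$ as a summand. Hence $X$ is acyclic, and $T$ is a tilting complex.

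{\bf Step 5.} \emph{Lifting.} By (c), $T$ lifts to a tilting complex $\mathcal T$. The algebra $\Lambda=\End(\mathcal T)^{\op}$ is symmetric, with $\FF\Lambda\cong\FF L$. Let $v_i\in\mathbb Z^3$ be the class of $T_i$ in the basis of projective indecomposable modules, and let $\sigma(v)$ denote the sum of the coordinates of $v$. Both $A$ and $\FF L$ have the Cartan matrix of Lemma~\ref{facts}(iii). So
\[v_i\cdot v_j+m\,\sigma(v_i)\sigma(v_j)=\delta_{ij}+m.\]
The differences $v_i-v_j$ have norm $2$ for this form, so the $\sigma(v_i)$ are equal. They are nonzero since the $v_i$ are linearly independent. Hence the $v_i$ are the standard basis vectors, up to order and a common sign. So the derived equivalence preserves decomposition numbers up to that sign. Composing its stable equivalence with $M$, we obtain a positive stable equivalence $M'$ between $\Lambda$ and $\cO L$.

We check the remaining hypotheses of Lemma~\ref{morita}. A simple $\Lambda$-module $S$ has no self-extension over $\FF\Lambda\cong\FF L$. Let $(X,d)$ be a bounded complex of $\FF A$-modules corresponding to $S$. Then $\Ht^0(Z,M'^*\otimes_\Lambda S)$ is a Tate hypercohomology group of $Z$ with coefficients in $X$. It is therefore the homology of $X$ under
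\[d+z+1=(d+\zeta+z)+(\zeta+1).\]
The right-hand side shows that it is also a Tate hypercohomology group of $\langle\zeta\rangle$ with coefficients in the complex $\Hom^\bullet(T,X)$. This complex has one-dimensional cohomology, so the group has dimension $1$.

By Lemma~\ref{morita}, the basic algebras $\Lambda$ and $\cO L$ are isomorphic. Finally, $\zeta$ acts as $-1$ on exactly those characters whose decomposition numbers have even sum, and so does $z$. Thus the isomorphism sends the image of $\zeta$ to $z$.
\end{proof}

\section*{Acknowledgment}
Several ideas above come from earlier work. The gluing in Lemma~\ref{glue} is Puig's \cite{Puig91}, and the method of Lemma~\ref{count} is Brauer's \cite{Brauer}. The plan of proving endotriviality by showing that the complement of the trivial module has no cohomology is due to Carlson and Rouquier \cite{CR}, building on Benson, Carlson and Robinson \cite{BCR}; Lemma~\ref{koszul} is a version for lattices which needs only four degrees. The use of an extended isometry to compare centers follows Kessar and Linckelmann \cite{KL}. The passage from an open orbit to a grading in Step~3 is that of Amiot and Oppermann \cite{AO}.

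\begin{thebibliography}{99}\small
\bibitem{AO} C. Amiot and S. Oppermann, \emph{The image of the derived category in the cluster category}, arXiv:1010.1129.
\bibitem{BCR} D. J. Benson, J. F. Carlson and G. R. Robinson, \emph{On the vanishing of group cohomology}, J. Algebra 131 (1990).
\bibitem{Brauer} R. Brauer, \emph{Some applications of the theory of blocks of characters of finite groups II}, J. Algebra 1 (1964).
\bibitem{Broue} M. Brou\'e, \emph{Equivalences of blocks of group algebras}, in: Finite-dimensional algebras and related topics, Kluwer, 1994.
\bibitem{Carlson} J. F. Carlson, \emph{The variety of an indecomposable module is connected}, Invent. Math. 77 (1984).
\bibitem{CR} J. F. Carlson and R. Rouquier, \emph{Self-equivalences of stable module categories}, Math. Z. 233 (2000).
\bibitem{Dade} E. C. Dade, \emph{Endo-permutation modules over $p$-groups II}, Ann. of Math. 108 (1978).
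\bibitem{EKKS} C. W. Eaton, R. Kessar, B. K\"ulshammer and B. Sambale, \emph{$2$-blocks with abelian defect groups}, Adv. Math. 254 (2014).
\bibitem{EKS} C. W. Eaton, B. K\"ulshammer and B. Sambale, \emph{$2$-blocks with minimal nonabelian defect groups II}, J. Group Theory 15 (2012).
\bibitem{Gautam} P. Gautam, \emph{$2$-blocks with defect group of rank $2$}, arXiv:2611.15332.
\bibitem{HZZ} X. Hu, K. Zhang and Y. Zhou, \emph{Hyperfocal subalgebras of hyperfocal abelian Frobenius blocks}, arXiv:2602.20613.
\bibitem{KL} R. Kessar and M. Linckelmann, \emph{On stable equivalences and blocks with one simple module}, J. Algebra 323 (2010).
\bibitem{Lin96} M. Linckelmann, \emph{Stable equivalences of Morita type for self-injective algebras and $p$-groups}, Math. Z. 223 (1996).
\bibitem{LinBook} M. Linckelmann, \emph{The block theory of finite group algebras I, II}, Cambridge University Press, 2018.
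\bibitem{Puig88} L. Puig, \emph{Nilpotent blocks and their source algebras}, Invent. Math. 93 (1988).
\bibitem{Puig91} L. Puig, \emph{Une correspondance de modules entre les blocs \`a groupes de d\'efaut ab\'eliens}, Geom. Dedicata 37 (1991).
\bibitem{Puig11} L. Puig, \emph{Nilpotent extensions of blocks}, Math. Z. 269 (2011).
\bibitem{Rickard} J. Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).
\bibitem{RickardLift} J. Rickard, \emph{Lifting theorems for tilting complexes}, J. Algebra 142 (1991).
\bibitem{Sambale} B. Sambale, \emph{$2$-blocks with minimal nonabelian defect groups}, J. Algebra 337 (2011).
\bibitem{Thevenaz} J. Th\'evenaz, \emph{$G$-algebras and modular representation theory}, Oxford University Press, 1995.
\bibitem{Zimmermann} A. Zimmermann, \emph{Tilted symmetric orders are symmetric orders}, Arch. Math. 73 (1999).
\end{thebibliography}
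\end{document}
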